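\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\chow}{CH}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\nm}{Nm}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\bar{M}_3}
\newcommand{\mt}{\widetilde{M}}
\allowdisplaybreaks
\title[The Integral Chow Ring of $\mm$]{\boldmath The Integral Chow Ring of $\mm$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give generators and relations for the integral Chow ring of the moduli
stack $\mm$ of stable curves of genus~$3$, over any field of characteristic
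other than $2$ and~$3$.
\end{abstract}

\maketitle

\section{Introduction}

The Chow ring of the stack $\bar{M}_g$ of stable curves contains the classical
intersection theory of the moduli space, together with a great deal of torsion
coming from automorphisms of curves. This raises the following problem.

\begin{quest}
For which $g$ can one present $\chow^*(\bar{M}_g)$ without inverting any prime?
\end{quest}

Larson \cite{larson} did this for $g = 2$. Di Lorenzo and Vistoli \cite{dlv}
gave a second proof, and with Pernice \cite{dlpv} they treated $\bar{M}_{2,1}$.

In genus $3$ there are two kinds of partial answers. The first kind inverts
primes. Faber \cite{faber} found the rational Chow ring of $\mm$. Pernice
\cite{pernice} found the Chow ring with coefficients in $\zz[1/6]$, in
characteristic $0$ or greater than $7$, and left the integral problem open.

The second kind discards the boundary. The integral Chow ring is known for
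smooth hyperelliptic curves \cite{dl}, for smooth plane quartics \cite{dlfv},
and, by recent work of Bishop \cite{bishop}, for $M_3$ over $\mathbb{C}$.

Here we compute the whole ring $\chow^*(\mm)$. Replacing elliptic tails by cusps
maps $\mm$ to Schubert's stack $P$ of pseudostable curves \cite{schubert}, and
our first generators are pulled back from $P$. Let
$\alpha_1, \alpha_2, \alpha_3$ be the Chern classes of the Hodge bundle of $P$.
On the hyperelliptic divisor of $P$, the anti-invariant quadratic differentials
form a line bundle. Let $\ell$ be its Chern class, and let $h_j$ be the
pushforward of $\ell^j$.

The other generators are supported on the boundary. Let $\delta_1$,
$\delta_{11}$, $\delta_{111}$ be the classes of the loci of curves with one,
two, and three elliptic tails. Let $\eta$ be the pushforward from
$\bar{M}_{2,1} \times \bar{M}_{1,1}$ of the class $\psi$ of the first factor.
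Let $\epsilon$ be the pushforward from
$(\bar{M}_{1,2} \times \bar{M}_{1,1}^2)/S_2$ of the Chern class of the sign
character.

To write the relations, put $h = h_0 = 2\ell - \alpha_1$ and $h_j = h\ell^j$, and
consider the ring
\[A = \zz[\alpha_1, \alpha_2, \alpha_3, h_0, h_1, \ldots]/(h_i h_j - 2h_{i+j+1} + \alpha_1 h_{i+j})
\ \subset\ \zz[\alpha_1, \alpha_2, \alpha_3, \ell].\]
It contains $2\ell$ and all multiples of $h$. We use the abbreviations
\begin{gather*}
\xi = 3\ell - \alpha_1, \qquad \zeta = \ell^3 - \alpha_1\ell^2 + \alpha_2\ell - \alpha_3,
\qquad \chi = \alpha_3 - \alpha_1\alpha_2, \\
\sigma_1 = 9\alpha_1 - h_0, \qquad \sigma_2 = 12\alpha_1^2 - 24\alpha_2, \\
\sigma_3 = 12\alpha_1^3 - 34\alpha_1\alpha_2 + 28\alpha_3 + 2(\alpha_2 h_0 - \alpha_1 h_1 + h_2),
\qquad \rho = \alpha_1\sigma_3 + \alpha_3\sigma_1, \\
\eta_0 = \delta_1, \qquad \eta_1 = \eta, \qquad \eta_{j+2} = -\alpha_2\eta_j.
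\end{gather*}

\begin{thm} \label{thm:main}
Let $R$ be the quotient of $A[\delta_1, \eta, \delta_{11}, \epsilon, \delta_{111}]$
by the following relations, where $i \in \{0, 1\}$ and $j \geq 0$:
\begin{gather}
2h_j\xi\ell, \quad 4h_j\zeta, \quad 2h_j\xi\zeta, \quad h_j\xi^2\zeta; \tag{R1}\label{R1} \\[5pt]
2\sigma_3 + 2\ell\sigma_2, \quad 2\ell\sigma_3 - 2\alpha_2\sigma_2, \quad 2\rho, \quad 2\ell\rho,
\quad 2\chi\sigma_2, \quad 2\chi\sigma_3; \tag{R2}\label{R2} \\[5pt]
\begin{gathered}
\chi\eta_i, \quad h_j\eta_i - 2\eta_{i+j+1} + \alpha_1\eta_{i+j}, \quad
12\eta_{i+3} - 10\alpha_1\eta_{i+2} + 2\alpha_1^2\eta_{i+1}, \\
24(\alpha_1^2 - \alpha_2)(\eta_{i+1} + \alpha_1\eta_i), \quad \eta^2 + \alpha_2\delta_1^2;
\end{gathered} \tag{R3}\label{R3} \\[5pt]
\begin{gathered}
\big(\chi,\ h_j - 3(-\alpha_1)^{j+1}\big) \cdot (\delta_{11}, \epsilon), \quad 24\alpha_1^3\delta_{11},
\quad 2(\alpha_1^2 + \alpha_2)\delta_{11}, \quad 2\epsilon, \\
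(\eta + \alpha_1\delta_1)\delta_{11} - \delta_1\epsilon, \quad \eta\epsilon - 3\alpha_2\delta_{111}, \\
\epsilon^2 - (\alpha_1^2 + \alpha_2)\delta_{11}^2, \quad
(\alpha_1^2 + \alpha_2)\delta_1\delta_{11} - 3\alpha_2\delta_{111};
\end{gathered} \tag{R4}\label{R4} \\[5pt]
\begin{gathered}
(\alpha_1,\ 6\alpha_2,\ \alpha_3,\ h_j,\ 2\alpha_2\delta_1) \cdot \delta_{111}, \quad \alpha_1\delta_1\epsilon, \\
\eta\delta_{111} - \delta_1^2\epsilon, \quad (\delta_{111} - \delta_1\delta_{11})\epsilon;
\end{gathered} \tag{R5}\label{R5} \\[5pt]
\begin{gathered}
24(\alpha_1^2 - 2\alpha_2 + \delta_1^2 - 2\delta_{11} + 2\eta), \quad
2\sigma_3 - 24(\delta_1\eta + 2\alpha_1\delta_{11} - 2\alpha_2\delta_1), \\
24\big((\alpha_1^2 - \alpha_2)\delta_1 + (\delta_1 - 4\alpha_1)\delta_{11} - 3\delta_{111}\big), \quad
24(\alpha_1^2\delta_{11} + \delta_1\delta_{111}).
\end{gathered} \tag{R6}\label{R6}
\end{gather}
Over a field of characteristic $0$ or greater than $7$, we have $\chow^*(\mm) = R$.
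Over a field of characteristic $p \in \{5, 7\}$, the ring $\chow^*(\mm)$ is the
quotient of $R$ by its $p$-power torsion.

The usual Hodge classes and the remaining boundary divisor are
\begin{gather*}
\lambda_1 = \alpha_1 - \delta_1, \qquad \lambda_2 = \alpha_2 - \alpha_1\delta_1 - \eta + \delta_{11}, \\
\lambda_3 = \alpha_3 - \alpha_1\eta - \alpha_1\delta_{11} + \epsilon - \delta_{111}, \qquad
\delta_0 = \sigma_1 - 12\delta_1.
\end{gather*}
\end{thm}

The presentation is finite in effect: $(\xi^2 - 8\ell^2)\zeta$ is monic of degree
$5$ in $\ell$, so \eqref{R1} eliminates $h_j$ for $j \geq 5$.

\begin{cor} \label{cor:main}
We have $\chow^2(\mm) \simeq \zz^7 \oplus \zz/24\zz$. The ring $\chow^*(\mm)$
needs exactly $13$ generators, and is not generated in degrees less than $5$.
\end{cor}

By comparison, seven generators of degree at most $3$ suffice over $\zz[1/6]$
\cite{pernice}.

We first realize $P$ as an open substack of a deformation of the stack of plane
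quartics to the normal cone of the double conics, and find $\chow^*(P)$ by
excision. We then pass to the stack $\mt_3$, in which both cusps and elliptic
tails are allowed. It retracts onto $P$, so the relations on $P$ hold on $\mt_3$
without boundary corrections. Finally we excise the cuspidal curves from $\mt_3$.

The main difficulty at the primes $2$ and $3$ is that an excised curve need not
have a \emph{rational} bad singularity. It may have two conjugate tacnodes, or two
or three conjugate cusps. Marking one of them yields only a multiple of the
corresponding relation. We show that these curves nevertheless impose nothing
new. For pairs, the reason is that the discriminant of a node is a section of a
square; for tacnodes we apply this on a family of bielliptic curves. For three
cusps, we reduce to a statement in degree $3$, which can be checked on two
quartics with automorphisms.

\medskip

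Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:pres} describes
the strata of $\mt_3$. Sections~\ref{sec:flag} and~\ref{sec:P} compute
$\chow^*(P)$. Sections~\ref{sec:strata} and~\ref{sec:mt} compute the Chow rings of
the other strata and of $\mt_3$. In Section~\ref{sec:cusp} we remove the cusps,
and in Section~\ref{sec:57} we treat characteristics $5$ and $7$.

\subsection{Assumptions on Characteristic}
The base field always has characteristic other than $2$ and $3$; we do not
determine the ring in those two characteristics. Until Section~\ref{sec:57} we
also exclude $5$ and $7$. This is used only in Lemmas~\ref{lm:pair}
and~\ref{lm:P1}, to know that certain points are separable over the base.

\subsection{Remark}
Several ingredients come from earlier work. The use of cuspidal curves and of
patching is from \cite{dlv, dlpv}, and the stratification by elliptic tails is
used in \cite{pernice}. The contraction of tails on $\bar{M}_g$ is due to Hassett
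and Hyeon \cite{hh}. It is applied to Hodge classes in \cite{cgrvw}, and to
integral Chow rings in genus $1$ in \cite{blowdown}. Bishop \cite{bishop}
describes $M_3$ as a root stack over an open part of the deformation to the normal
cone; Section~\ref{sec:presP} extends that description to $P$. She also computes
the ring of Lemma~\ref{lm:bg3} over $\mathbb{C}$. The use of test families to
detect torsion follows \cite{larson}.

\section{Notation} \label{sec:notation}

All quotients are stack quotients, and Chow groups are those of \cite{eg}. A
cycle on a stack $X$ means a cycle on one of its approximating spaces. Thus the
generic point of an integral cycle is a field-valued point of $X$. If this point
lifts along a proper representable map $X' \to X$, then the cycle is a pushforward
from $X'$. A \emph{transfer} is a pushforward along a finite \'etale cover.

\begin{defi}
Let $\mt_{g,r}$ be the stack of $r$-pointed curves of genus $g$ with at worst
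nodes and cusps, and with ample log canonical bundle. It is a smooth quotient
stack \cite[\S 1]{dlpv}. A \emph{tail} is an unmarked subcurve of arithmetic genus
$1$ meeting the rest of the curve in one node. For $0 \leq r \leq 3$, let
$P_r \subset \mt_{3-r,r}$ be the open substack of curves without tails. In
particular $P_0 = P$.
\end{defi}

The stack $P$ is a proper Deligne--Mumford stack \cite{schubert, ctv}.

\begin{defi}
Let $G_r = \gm^r \rtimes S_r$, and let $n_1, \ldots, n_r$ be the standard
characters of $\gm^r$. Write $e_i \in \chow^i(BG_r)$ for the transfer of
$n_1 \cdots n_i$ from $G_i \times G_{r-i}$, with $e_i = 0$ for $i > r$. Write
$\gamma$ for the Chern class of the sign character. For $r = 3$, write $\theta$
for the second Chern class of the two-dimensional irreducible representation
of $S_3$.
\end{defi}

By \cite[\S\S 5, 7]{larson}, where $e_1$ is $\beta_1 + \gamma$ and $e_2$ is $\beta_2$,
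\begin{equation} \label{bg2}
\chow^*(BG_2) = \zz[e_1, e_2, \gamma]/(2\gamma, \gamma e_1).
\end{equation}

\begin{lm}[Patching, cf.\ \cite{dlv}] \label{lm:patch}
Let $X$ be a smooth quotient stack with a finite smooth stratification. Suppose
that the top Chern class of the normal bundle of each stratum is not a zero
divisor. Then the localization sequences are short exact, and a class on $X$ is
determined by its restrictions to the strata.

The hypothesis holds for a stratum if it is a vector bundle over a stack $S$, and
its normal bundle comes from a bundle on $S$ which is scaled with weight $1$ by a
central $\gm$ in the inertia of $S$.
\end{lm}
\begin{proof}
The first part follows from the self-intersection formula. For the second, the
action $S \times B\gm \to S$ gives an injection $\chow^*(S) \to \chow^*(S)[z]$. It
sends the top Chern class to a monic polynomial in $z$.
\end{proof}

\begin{lm} \label{lm:square}
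Let $M$ be a line bundle on an \'etale cover of degree $r$, and write $\nm(M)$ for
the top Chern class of its pushforward. Then $\nm(M^2) = 2^r \nm(M)$. If $r = 2$,
this is the transfer of $c_1(M^2)\,c_1(M')$, where $M'$ is the conjugate of $M$.
\end{lm}
\begin{proof}
Squaring is a flat map between the total spaces of the two pushforwards. It pulls
the zero section back to $2^r$ times the zero section. For $r = 2$, the pullback
of $\nm(M)$ is $c_1(M)c_1(M')$.
\end{proof}

We will take $M$ to be the fiber $\omega_p$ of the dualizing sheaf at a marked
double point $p$. The discriminant of the tangent cone is a section of
$\omega_p^2$, which vanishes exactly when $p$ is not a node.

\section{Presentations of the strata} \label{sec:pres}

\subsection{Curves with tails}
Weierstrass form gives $\mt_{1,1} = \mathbb{A}^2/\gm$, with weights $4$ and $6$.
The curves in $P_2$ are
\begin{equation} \label{p2}
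y^2 = x^4 + a_2x^2 + a_3x + a_4, \qquad (a_2, a_3, a_4) \neq 0,
\end{equation}
marked at the two points at infinity. So $P_2 = \pp(2,3,4)$, and $S_2$ acts by
$y \mapsto -y$. The stack $P_3$ is a point.

Gluing gives finite unramified maps
\[g_r \colon D_r = (\mt_{3-r,r} \times \mt_{1,1}^r)/S_r \to \mt_3.\]
The stratum of curves with exactly $r$ tails is $T_r = (P_r \times \mt_{1,1}^r)/S_r$.
Pinching the marked points identifies $P_r$ with the stack of curves in $P$ with
$r$ ordered cusps \cite[\S 2]{dlpv}. Write $\iota \colon P_1 \to P$ for the resulting
map. The singular points of a curve deform independently, so conditions imposed at
different singular points are transverse.

\begin{lm} \label{lm:contract}
Replacing tails by cusps defines retractions $\pi \colon \mt_{3-r,r} \to P_r$. On a
family with a marked tail, $\pi$ removes that tail and pinches the point of
attachment.
\end{lm}
\begin{proof}
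Work over a small smooth chart $S$. A given tail persists over a smooth divisor
$D = \{n = 0\}$, and sweeps out a Cartier divisor $\Theta$ in the smooth total
space $C$. We have $\oo(-\Theta)|_\Theta \simeq \oo(p)$, where $p$ is the node. This
bundle is ample over $D$, and its positive powers have no higher direct images. By
\cite[Corollary~6.11]{artin}, there is therefore a contraction $C \to C'$ of
$\Theta$ onto $D$, with $\oo_{C'}$ the pushforward of $\oo_C$.

Filter $\oo_{C'}$ by order of vanishing along $\Theta$. By the theorem on formal
functions, the associated graded ring is
\begin{equation} \label{weier}
\bigoplus_{j \geq 0} H^0(\Theta, \oo(jp)) = \oo_D[n, x, y]/(y^2 - x^3 - an^4x - bn^6),
\end{equation}
where $n, x, y$ have weights $1, 2, 3$. Here $n$ is not a zero divisor, and the
quotient by $n$ is flat over $D$. Hence $C'$ is flat over $S$. This quotient is also
the graded ring of the curve obtained by pinching the other component, so $C'|_D$ is
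that curve. The contractions are unique, so they glue.
\end{proof}

From now on we omit $\pi^*$ from the notation.

\subsection{\boldmath A presentation of $P$} \label{sec:presP}
Let $Q = \pp^{14}/\mathrm{PGL}_3$ be the stack of plane quartics. Equivalently, it
parameterizes a bundle $E'$ of rank $3$ with a nonzero
$F \in \sym^4 E' \otimes (\det E')^{-1}$. The double conics form a smooth closed
substack $V = \pp^5/\mathrm{PGL}_3$, with ideal $\mathcal{I}$. Put
\[Y = \spec(\oo_Q[t, t^{-2}\mathcal{I}])/\gm \qquad \text{and} \qquad H = \{t = 0\}.\]
Then $Y$ is smooth and $Y \smallsetminus H = Q$. The divisor $H$ is the normal bundle
of $V$, modulo scaling with weight $2$.

Applying the same construction to a stack $Z$ over $Q$ gives its \emph{strict
transform}, which is the closure of $Z$ in $Z \times_Q Y$. If $Z$ and $Z \times_Q V$
are smooth, then the strict transform is smooth and transverse to $H$, and meets it
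in the normal bundle of $Z \times_Q V \subset Z$.

Triples $(t, q, f)$, with $q$ a nonzero quadratic form, $f$ a quartic form, and
$F = q^2 - t^2f \neq 0$, give a smooth cover of $Y$. Over it we have the flat family
\[ty = q, \qquad y^2 = f \qquad \text{in } \pp(1,1,1,2).\]
Its total space is smooth, and is finite and birational over $\{F = 0\}$. It is
thus the normalization of the universal quartic, and descends to $Y$. The conductor
is $(t)$, so the Hodge bundle is $E = E'(-H)$.

Over $H$, the form $q$ spans a line $M \subset \sym^2 E$, and
$M^2 \simeq (\det E)(-H)$. This isomorphism determines $\oo(H)|_H$. Hence $H$ is the
stack of triples $(E, M, f)$, with
\[f \in (\sym^4 E/M \cdot \sym^2 E) \otimes L^{-2}, \qquad L = \det E \otimes M^{-1}.\]
Here $L = M(H)$ is the line spanned by $y$. So $c_1(L) = \ell$, and the normal bundle
of $H$ has class $h = 2\ell - \alpha_1$.

\begin{lm}
The open substack of $Y$ where the curve has only nodes and cusps is isomorphic to $P$.
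\end{lm}
\begin{proof}
Such a curve has an ample and basepoint-free dualizing sheaf, hence no separating
node. We obtain a birational map to $P$.

Conversely, let $C$ be a geometric point of $P$. If no two nodes disconnect $C$, then
$\omega_C$ is very ample or $C$ is a flat double cover of $\pp^1$
\cite[Theorem~3.6]{cfhr}. Otherwise $C$ is glued from two curves \eqref{p2}, and is a
double cover of a pair of lines. So $C$ occurs in our family. Its canonical map
recovers the quartic, or the triple $(E, M, f)$, compatibly with isomorphisms. Our map
is therefore representable, and is bijective on geometric points and on their
automorphism groups. Now apply Zariski's main theorem.
\end{proof}

We call a singular point \emph{bad} if it is neither a node nor a cusp.

\section{Pushforwards from the flag bundle} \label{sec:flag}

Consider the bundle of flags in the canonical plane. Choose coordinates in which the
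point is $p = [1:0:0]$ and the line is $X_2 = 0$. Let $x_0, x_1, x_2$ be the
corresponding Chern roots of $E$. Pushforward to the plane is
\[\partial\phi = \frac{\phi(x_0, x_1, x_2) - \phi(x_0, x_2, x_1)}{x_1 - x_2}.\]
Pushforward from the plane, written $\int$, sends $x_0^{j+2}$ to the complete symmetric
function of degree $j$ in the roots. Adjoining the roots to $A$ gives a ring $A[x]$,
free of rank $6$. The pushforwards of all multiples of a class generate the same ideal
as its \emph{coefficients} in any basis.

Put $z_i = \ell - x_i$, so that $\xi = z_0 + z_1 + z_2$ and $\zeta = z_0z_1z_2$. We have
$\zz[x, \ell] = \zz[z_0, z_1, z_2, h]$. If $\{i, j, k\} = \{0, 1, 2\}$, then the
coefficients $q_{jk}$ and $q_{ii}$ of $q$ have classes $z_i$ and $\xi - 2z_i$. Each
coefficient of $F$ has the class of the corresponding terms of $q^2$. We also put
\[a = \xi - 2z_0 \qquad \text{and} \qquad f_i = (4 - i)x_0 + ix_1 - 2\ell.\]
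Thus $f_0 = 2a - 2h$, $f_1 = a + z_2 - 2h$, and $f_2 = 2z_2 - 2h$. Also
$a + z_0 = z_1 + z_2 = x_0 + h$.

\subsection{Degenerate double covers}
Let $Y^\circ \subset Y$ be obtained by removing the points of $H$ where $f$ vanishes at a
singular point of the conic. This removes all double lines, and $P \subset Y^\circ$. Let
$\Phi_{15} \in A$ be the product of the classes of the coefficients of $F$. Let
\[I = (2\xi\ell,\ 4\zeta,\ 2\xi\zeta,\ \xi^2\zeta) \subset \zz[\alpha_1, \alpha_2, \alpha_3, \ell].\]
Then $hI$ is the ideal of $A$ generated by \eqref{R1}.

\begin{lm} \label{lm:Y}
We have $\chow^*(Y^\circ) = A/(hI, \Phi_{15})$.
\end{lm}
\begin{proof}
The stack $H$ is a vector bundle over $\pp\sym^2 E \to B\mathrm{GL}_3$. So
$\chow^*(H) = \zz[\alpha, \ell]/(\Phi_6)$, with $\Phi_6 = \zeta\prod(\xi - 2z_i)$. This
ring is also $\chow^*(V)[h]$, so $h$ is not a zero divisor. Moreover
$A = \zz[\alpha] \oplus h\zz[\alpha, \ell]$. The class $\Phi_{15}$ vanishes on $Y$, and
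restricts to the only relation of $\chow^*(Q)$. Lemma~\ref{lm:patch} gives
$\chow^*(Y) = A/(h_j\Phi_6, \Phi_{15})$.

Over any field, a removed point of $H$ has a rational flag for which either $q = X_2^2$, or
$q_{00} = q_{01} = q_{02} = f(p) = 0$. The Chow rings of these two loci are generated by the
$x_i$ and $\ell$. The first locus has class
\[\zeta(\xi - 2z_0)(\xi - 2z_1) = \zeta\big(4z_2^2 - 2\xi z_2 - \xi^2 + 4(z_0z_1 + z_0z_2 + z_1z_2)\big).\]
Its coefficients generate $(4\zeta, 2\xi\zeta, \xi^2\zeta)$, as in \cite{ef}; this ideal
contains $\Phi_6$. The second locus has class
\[az_1z_2f_0 = 2(\xi - 2z_0)(\ell - 2z_0)z_1z_2 \equiv 2\xi\ell z_1z_2 \pmod{4\zeta}.\]
Since $z_1z_2$ belongs to a basis, this adds exactly $2\xi\ell$.
\end{proof}

In the rest of this section, $\equiv$ denotes congruence modulo $hI\,\zz[x, \ell]$.

\subsection{The cuspidal locus}
Consider flagged quartics with $F(1, X_1, X_2) \in (X_2^2, X_1^2X_2, X_1^3)$. Let $\bar{K}$ be
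the strict transform of this locus, and let $K$ be its restriction to $Y^\circ$.

A square $q^2$ lies in this locus when $q_{00} = q_{01} = 0$. Where $q_{02} \neq 0$, this holds
scheme-theoretically, as the coefficients of $X_2$ and $X_1X_2$ show. So there $\bar{K}$ is
smooth and transverse to $H$. It meets $H$ in the locus where the flag is tangent to the conic,
and $f$ vanishes to order $3$ at $p$ along the conic.

Every curve in $\bar{K}$ has a singular point over $p$ which is not a node. So at a point of
$\bar{K} \cap H$ with $q_{02} = 0$, either $f(p) = 0$ or the conic is a double line through $p$.
In particular, $q_{02} \neq 0$ on all of $K \cap H$.

\begin{lm} \label{lm:K}
We have $[\bar{K}] \equiv \Psi$, where
\[\Psi = az_2\big(f_0f_1f_2 + 4z_1(a + z_2)(f_0 + z_0)\big).\]
\end{lm}
\begin{proof}
In degree $5$, restriction from $Y$ to $H$ is the inclusion $A[x] \subset \zz[x, \ell]$. So it
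suffices to find the class of $\bar{K} \cap H$. Inside $\{q_{00} = q_{01} = f(p) = 0\}$, and
where $q_{02} \neq 0$, it is cut out by the first two derivatives of $f$ along the conic. Its
class is therefore $az_2f_0f_1f_2$, up to classes supported on the two other loci just described.

Classes on the first of these are multiples of $az_1z_2f_0$. The double lines through $p$ form a
conic in the plane $\{q_{00} = q_{01} = q_{02} = 0\}$. This conic has class $2z_0$, and its point
$X_2^2$ has class $z_0(\xi - 2z_1)$. Hence
\[[\bar{K}] - \Psi = az_1z_2(f_0\beta + 2z_0\beta' + m\xi z_0)\]
for some integer $m$ and linear forms $\beta, \beta'$ in $z_0, z_1, z_2, h$.

Modulo $h$, the class $[\bar{K}]$ is the product of the classes of five coefficients of $F$:
\[\Phi_5 = 2a \cdot (a + z_2) \cdot 2z_2 \cdot (a + z_1) \cdot (z_1 + z_2).\]
Expanding shows that $\Psi = \Phi_5$ modulo $h$ as well. So
$2a\beta + 2z_0\beta' + m\xi z_0$ vanishes at $h = 0$. It follows that $m$ is even and that
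$\beta \in (z_0, h)$. Changing $\beta'$, we may assume that $m = 0$ and that $h$ divides $\beta$.
Then $h$ divides $\beta'$ too. Since $az_1z_2f_0$ and $2a\zeta$ lie in $I\,\zz[x, \ell]$, the lemma
follows.
\end{proof}

Write $x = x_0$, so that
\[\Psi = 4az_2\big((a - h)(z_2 - h)(a + z_2 - 2h) + z_1(a + z_2)(a + x - h)\big).\]
Using $\partial z_2 = 1 = -\partial z_1$ and $z_1 + z_2 = x + h$, we find
\begin{equation} \label{dpsi}
\partial\Psi = 2x\Sigma \qquad \text{and} \qquad \partial(z_1\Psi) = -4haz_1z_2(x + f_0) \equiv 0,
\end{equation}
where the congruence follows from $4x = 2f_0 + 4z_0$, and
\begin{align*}
\Sigma &= 2a\big((a - h)(a + x - h) + z_1z_2\big) \\
&= 2\big(13x^3 - (8\alpha_1 + \ell)x^2 + (\alpha_1^2 + \alpha_1\ell + \alpha_2)x
+ (\ell - \alpha_1)(h\ell + \alpha_2) + \alpha_3\big).
\end{align*}
Define $\sigma_j = \int x^{j-1}\Sigma$. For $j \leq 3$ this gives the polynomials of the
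introduction, and in general
\begin{equation} \label{rec}
\sigma_{j+3} = \alpha_1\sigma_{j+2} - \alpha_2\sigma_{j+1} + \alpha_3\sigma_j.
\end{equation}
Both $K|_P$ and $P_1$ are the normalization of the cuspidal locus of $P$. Therefore
\begin{equation} \label{iota}
\iota_* 1 = 2\sigma_2 \qquad \text{and} \qquad \iota_* x = 2\sigma_3.
\end{equation}

\subsection{Curves with a rational bad point}

\begin{lm} \label{lm:rational}
The cycles on $Y^\circ$ whose generic curve has a rational bad point span the ideal generated
by \eqref{R2}. Moreover, $\Phi_{15}$ lies in the ideal of $A$ generated by \eqref{R1}
and \eqref{R2}.
\end{lm}
\begin{proof}
The marked point is bad along two divisors of $K$. The first is given by the coefficient of
$X_2^2$ in $F$. It has class $2z_1$ and misses $H$. The second is given by $t^{-2}$ times the
coefficient of $X_1^3$. It has class $f_3$ and is transverse to $H$.

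A curve with a rational bad point lifts to one of these divisors: use the tangent line at a
double point, and any line at a point of higher multiplicity. Off $H$, each divisor is open in
a vector bundle over the flags. On $H$, the second is open in a vector bundle over a projective
bundle. So both Chow rings are generated by $A[x]$. Since $f_3 + 2z_1 = x_0 + x_1$, our ideal is
generated by the coefficients of $2z_1\Psi$ and $(x_0 + x_1)\Psi$.

Over the functions symmetric in $x_1, x_2$, both $\{1, x_0 + x_1\}$ and $\{1, x_0 + x_2\}$ are
bases. The first basis and \eqref{dpsi} show that $2z_1\Psi$ is redundant. Using the second,
\[\partial\big((x_0 + x_1)\Psi\big) \equiv (2x + 2\ell)x\Sigma, \qquad
\partial\big((x_0 + x_2)(x_0 + x_1)\Psi\big) = 2(x^2 + \alpha_2)x\Sigma.\]
So the ideal is generated by $2\sigma_{j+1} + 2\ell\sigma_j$ and
$2(\sigma_{j+2} + \alpha_2\sigma_j)$, for $j = 2, 3, 4$. By \eqref{rec},
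\[\sigma_4 + \alpha_2\sigma_2 = \rho, \qquad
\sigma_{j+3} + \alpha_2\sigma_{j+1} = \alpha_1(\sigma_{j+2} + \alpha_2\sigma_j) + \chi\sigma_j.\]
Thus the last three generators can be replaced by $2\rho$, $2\chi\sigma_2$, $2\chi\sigma_3$. The
first three can then be replaced by $2\sigma_3 + 2\ell\sigma_2$,
$2\ell\sigma_3 - 2\alpha_2\sigma_2$, $2\ell\rho$.

Finally, $\Phi_{15}$ is a multiple of $2z_0 \cdot 2z_1 \cdot \Phi_5$ in $A[x]$. As $hz_2$ divides
$\Phi_5 - \Psi$, this product is congruent to $2z_0 \cdot 2z_1\Psi$. So its coefficients lie in
our ideal.
\end{proof}

\section{The Chow ring of $P$} \label{sec:P}

It remains to excise the curves which have bad points but no rational one. We use curves of
the form
\begin{equation} \label{biell}
q = X_1X_2 + bX_0^2, \qquad f = X_0^2(b_0X_0^2 + b_1X_1^2 + b_2X_2^2).
\end{equation}
They are singular over $p_1 = [0:1:0]$ and $p_2 = [0:0:1]$. If $b_i = 0$, then $p_i$ is bad.
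Otherwise $p_i$ is a node, whose branches are exchanged by the involution $X_0 \mapsto -X_0$.

\begin{lm} \label{lm:pair}
Let $C$ be a field-valued point of $Y^\circ \smallsetminus P$ with no rational bad point. Then
$C$ has a conjugate pair of distinct bad points. With respect to any such pair, $C$ has the form
\eqref{biell} with $b_1 = b_2 = 0$. Any singular point of $C$ which is not bad is a node over
$[1:0:0]$.
\end{lm}
\begin{proof}
If $C$ is not reduced, it is supported on a smooth conic, since otherwise it would have a
rational bad point. A transverse line then gives a conjugate pair. If $C$ is reduced, its
singular scheme has length at most $9$ at each point, so the singular points are separable. In
both cases there are two distinct geometric bad points, which we place over $p_1$ and $p_2$.

Suppose $C$ is a quartic. If the coefficient of $X_1^2X_2^2$ vanished, then so would those of
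$X_0X_1^2X_2$ and $X_0X_1X_2^2$, because neither point is a node. Then $C$ would contain a double
line, which we have excluded. So translating $X_1$ and $X_2$ removes the terms $X_0X_1^2X_2$ and
$X_0X_1X_2^2$. Since $p_i$ is bad, the terms $X_0^2X_i^2$ and $X_0^3X_i$ are then absent too.

Suppose $C \in H$. Then $f$ vanishes to order $4$ at two smooth points of the conic, and does not
vanish on a linear component. Taking the tangent lines at these points as $X_1 = 0$ and $X_2 = 0$
gives the stated form.

From this form, a reduced $C$ has no further singularities except nodes over $[1:0:0]$. In
particular its two bad points are conjugate.
\end{proof}

Let $B$ be the strict transform over $Y^\circ$ of the stack of quartics $q^2 - f$ as in
\eqref{biell}, with the unordered pair $\{p_1, p_2\}$ marked. The coordinates are unique up to
scaling and exchanging $X_1$ with $X_2$. The double conics are cut out by $b_0 = b_1 = b_2 = 0$.
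So $B$ is open in $\mathbb{A}^5/(G_2 \times \gm)$, with coordinates $t, b, b_0, b_1, b_2$. Here
$G_2$ acts through $\omega_{p_1} \oplus \omega_{p_2}$, and $\gm$ scales $X_0$. Put
$W = \{b_1 = b_2 = 0\} \subset B$.

The map $B \to Y^\circ$ is not proper. Let $\bar{B}$ be the closure of $B$ in the relative
Hilbert scheme of two points on the curve. Then $B$ is the open subset where the two points have
distinct images in the plane, and $F$ does not vanish on the line joining them. Indeed, on that
set the translation used above is defined, and \eqref{biell} is a closed condition.

\begin{lm} \label{lm:boundary}
At a field-valued point of $\bar{B} \smallsetminus B$, either the curve has a rational bad point,
or it lies in $P$ and the marked points are distinct nodes.
\end{lm}
\begin{proof}
Two singular points cannot specialize to a single node or cusp. So if the marked points coincide,
they give a rational bad point. Assume they are distinct.

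If they had the same image in the plane, they would be the two nodes over the vertex of a singular
conic. These disconnect the curve, and so they disconnect any deformation preserving both. Such a
deformation is never a plane quartic, whereas plane quartics are dense in $B$. So the images are
distinct. As we are outside $B$, the form $F$ vanishes on the line $X_0 = 0$ joining them.

Suppose the curve is outside $P$ and has no rational bad point. By Lemma~\ref{lm:pair}, at least one
marked point is bad. It is not rational, so both are bad. The same lemma then puts our point in $B$,
a contradiction.

Suppose the curve lies in $P$. Since $P$ is separated, the involution extends along any arc from $B$
to our point. It acts on the plane as a reflection with axis $X_0 = 0$, and $F$ remains even. Thus
$X_0^2$ divides $F$. So the curve lies in $H$, and its conic contains the axis.

Neither marked point lies over the vertex. Otherwise the involution would exchange the branches
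there, and hence the two lines of the conic, although it preserves the axis. So $f$ restricts on the
axis to a nonzero quartic with two distinct multiple roots. Both roots are double, and both marked
points are nodes.
\end{proof}

\begin{thm} \label{thm:P}
The ring $\chow^*(P)$ is the quotient of $A$ by \eqref{R1} and \eqref{R2}.
\end{thm}
\begin{proof}
By Lemmas~\ref{lm:Y}, \ref{lm:rational}, and~\ref{lm:pair}, it suffices to prove the following. The
closure in $\bar{B}$ of a cycle on $W$ is rationally equivalent to a sum of cycles whose generic
curves have rational bad points.

Let $B^+ = B \cup \bar{B}|_P$. By Lemma~\ref{lm:boundary} and localization, we may work on $B^+$.
Ordering the marked points gives an \'etale double cover of $B^+$. On it, the discriminant at $p_1$
is a section of $\omega_{p_1}^2$. It equals $b_1$ up to a unit over $B$, and has no other zeros by
Lemma~\ref{lm:boundary}. Hence $[W] = \nm(\omega_{p_1}^2) \cap [B^+]$.

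By Lemma~\ref{lm:square}, this class is the transfer of $c_1(\omega_{p_2}) \cap [\{b_1 = 0\}]$. On
$\{b_1 = 0\}$, the point $p_1$ is rational and bad. Finally, by \eqref{bg2}, the ring $\chow^*(W)$ is
generated by $\alpha_1$, $\gamma$, and the Chern classes of $\omega_{p_1} \oplus \omega_{p_2}$. All of
these are defined on $B^+$. So the projection formula gives the claim for every class on $W$.
\end{proof}

\section{The Chow rings of the boundary strata} \label{sec:strata}

On $P_1$, let $u$ be the class $\psi$, and let $u, v$ be the Chern roots of the Hodge bundle of rank
$2$. On $P_2/S_2$, let $s$ be the class of the cotangent line to $\pp^1$ at infinity in \eqref{p2}.
Then $a_i$ has class $is$.

\begin{lm} \label{lm:P1}
We have $\chow^*(P_1) = \zz[u, v]/\big(2u(2u - v)(3u - v),\ 24(u + v)(u^2 + v^2)\big)$.
\end{lm}
\begin{proof}
By stabilization, $P_1$ is the stack of curves $y^2 = f(X, X')$ with a point which is not a cusp.
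Here $f$ is a sextic with no root of multiplicity at least $4$. Put the point over $[1:0]$. The
coefficient $c_i$ of $X^{6-i}X'^{\,i}$ has class $(4 - i)u + (i - 2)v$, and $c_0 = y^2$. So $P_1$ is
open in a vector bundle over the classifying stack of a Borel subgroup of $\mathrm{GL}_2$, with
coordinates $y, c_1, \ldots, c_6$.

Excising $y = c_1 = c_2 = 0$ gives the relation $\phi = (2u - v)(3u - v) \cdot 2u$. It remains to excise
sextics with a quadruple root away from $[1:0]$. This root is unique and separable, hence rational.
Marking it gives a vector bundle over the affine line of possible roots, so only the fundamental class
contributes. Inside the sextics, a quadruple root at $[1:0]$ has class $2(u + v)\phi$. The divided
difference of this class in $u, v$ is $24(u + v)(u^2 + v^2)$.
\end{proof}

\begin{lm} \label{lm:bg3}
We have $\chow^*(BS_3) = \zz[\gamma, \theta]/(2\gamma, 3\theta)$ and
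\[\chow^*(BG_3) = \zz[e_1, e_2, e_3, \gamma, \theta]/\big(2\gamma,\ 3\theta,\ \theta e_1,\ \theta e_2,\
\gamma(e_3 - e_1e_2)\big).\]
\end{lm}
\begin{proof}
The stack $BS_3$ parameterizes squarefree elements of $\sym^3 U \otimes (\det U)^{-1}$, with $U$ of rank
$2$. If $U$ has Chern roots $w, w'$, a marked double root has class
$(2w - w')w = 2c_1(U)w - 3c_2(U)$. This gives the first claim.

The classes $e_1, e_2$ are transfers from $G_2 \times \gm$, where $\theta$ vanishes. This subgroup has
index $3$, so it detects $2$-torsion; and $\gamma(e_3 - e_1e_2)$ vanishes on it by \eqref{bg2}. So the
relations hold.

Now stratify $\mathbb{A}^3/G_3$ by the number of vanishing coordinates. The strata are $BS_3$,
$BS_2 \times B\gm$, $BG_2$, $BG_3$, and their closures have classes $1, e_1, e_2, e_3$.
Lemma~\ref{lm:patch} applies. Filter the proposed ring by
$(e_1, e_2, e_3) \supset (e_2, e_3) \supset (e_3)$. The graded pieces are cyclic modules over
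\[\zz[\gamma, \theta]/(2\gamma, 3\theta), \quad \zz[e_1, \gamma]/(2\gamma), \quad
\zz[e_1, e_2, \gamma]/(2\gamma, \gamma e_1),\]
and the proposed ring itself. The first three are the Chow rings of the first three strata. The second
claim follows by induction on the degree.
\end{proof}

The stratum $T_r$ is a vector bundle over $(P_r \times B\gm^r)/S_r$. We choose the $r$ line bundles to be
the normal directions which smooth the separating nodes, with classes $n_1, \ldots, n_r$. Then
Lemma~\ref{lm:patch} applies to the stratification of $\mt_3$ by the $T_r$, and
\begin{gather*}
\chow^*(T_1) = \chow^*(P_1)[e_1], \qquad \chow^*(T_3) = \chow^*(BG_3), \\
\chow^*(T_2) = \zz[s, \gamma, e_1, e_2]/(24s^3, 2\gamma, \gamma e_1).
\end{gather*}

\begin{lm} \label{lm:table}
The classes $\delta_1, \delta_{11}, \delta_{111}$ restrict to $e_1, e_2, e_3$ on each $T_r$. The other
generators restrict as follows:
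\[\begin{array}{c|cccccc}
& \alpha_1 & \alpha_2 & \alpha_3 & h_j & \eta & \epsilon \\ \hline
T_1 & v & -u^2 & -u^2v & (2u - v)u^j & ue_1 & 0 \\
T_2 & -s & \gamma^2 - s^2 & s^3 - s\gamma^2 & 3s^{j+1} & se_1 & \gamma e_2 \\
T_3 & 0 & \gamma^2 + \theta & 0 & 0 & \gamma e_1 & \gamma e_2
\end{array}\]
\end{lm}
\begin{proof}
The class $\psi$ at one marked point is $u$ on $P_1$, is $s$ on $P_2$, and is $\gamma$ on $P_3/S_2$. The
self-intersection formula for the $g_r$ then gives the five boundary classes.

On $P_r/S_r$, the bundle $E$ is an extension of the sum of the tangent lines at the marked points by the
Hodge bundle of the normalization. For $r = 1$ its roots are $(x_0, x_1, x_2) = (-u, u, v)$. For $r = 2$
they are $-s$, $-s + \gamma$, and $s + \gamma$. For $r = 3$ it is the sum of the sign and the
two-dimensional representation of $S_3$. This gives the $\alpha_i$.

On $P_1 = K|_P$, the coefficient of $X_2^2$ in $F$ does not vanish, so $h = 2x_1 - \alpha_1 = 2u - v$.
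Along $H$ we have $q_{02} \neq 0$, so $\ell = x_1 = u$.

On $P_2$ we have $(u, v) = (s, -s)$, so $H$ pulls back to a divisor of weight $3$. This must be $a_3 = 0$,
which has class $3s$ on $P_2/S_2$. Along it, the line through the two cusps is not contained in the conic,
as $f$ would vanish on that line. So the polar form of $q$ identifies $M$ with
$\omega_{p_1} \otimes \omega_{p_2}$, symmetrically in the two points. Hence $c_1(M) = -2s$ and $\ell = s$.

Finally, $P_3$ misses $H$, since $f$ has degree $8$ on the conic and cannot have three triple roots.
\end{proof}

\section{The Chow ring of $\mt_3$} \label{sec:mt}

\begin{thm} \label{thm:mt}
The ring $\chow^*(\mt_3)$ is the quotient of $\chow^*(P)[\delta_1, \eta, \delta_{11}, \epsilon, \delta_{111}]$
by \eqref{R3}, \eqref{R4}, and \eqref{R5}.
\end{thm}
\begin{proof}
Substituting the table of Lemma~\ref{lm:table} shows that each relation vanishes on each stratum. By
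Lemma~\ref{lm:patch}, it vanishes on $\mt_3$. Filter the proposed ring by the ideals
\[F_1 = (\delta_1, \eta, \delta_{11}, \epsilon, \delta_{111}) \ \supset\ F_2 = (\delta_{11}, \epsilon, \delta_{111})
\ \supset\ F_3 = (\delta_{111}, \delta_1\epsilon) \ \supset\ F_4 = 0.\]
The quotient by $F_1$ is $\chow^*(P)$. Classes in $F_r$ vanish on the strata with fewer than $r$ tails.
Restricting to $T_r$ and dividing by $e_r$ gives a map $F_r/F_{r+1} \to \chow^*(T_r)$. It suffices to show
that these three maps are isomorphisms.

\emph{One tail.} As a $\chow^*(P)$-module, $\chow^*(P_1)$ is generated by $1$ and $u$, since
$v = \alpha_1$ and $u^2 = -\alpha_2$. The first four families in \eqref{R3} present this module, with
$\eta_j$ standing for $u^j$. The last relation expresses $\eta^2$. So $F_1/F_2$ is a quotient of
$\chow^*(P_1)[\delta_1] \simeq \chow^*(T_1)$, and the composite with our map is the identity.

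\emph{Two tails.} The module $\chow^*(P_2/S_2) = \zz[s, \gamma]/(24s^3, 2\gamma)$ is generated by $1$ and
$\gamma$, since $s = -\alpha_1$ and $\gamma^2 = \alpha_1^2 + \alpha_2$. The first line of \eqref{R4} presents
it, with $\delta_{11}, \epsilon$ standing for $1, \gamma$. The next three relations eliminate
$\eta\delta_{11}$, $\eta\epsilon$, and $\epsilon^2$. So $F_2/F_3$ is a quotient of
$\chow^*(P_2/S_2)[\delta_1, \delta_{11}]$. In it, $\gamma\delta_1$ vanishes because $\delta_1\epsilon \in F_3$,
and $\gamma^2\delta_1$ vanishes by the last relation. Thus $F_2/F_3$ is a quotient of $\chow^*(T_2)$, and we
conclude as before.

\emph{Three tails.} As a module, $\chow^*(BS_3) = \zz[\alpha_2]/(6\alpha_2) \oplus \gamma\,\ff_2[\alpha_2]$. By
\eqref{R4} and \eqref{R5}, its relations hold with $\delta_{111}, \delta_1\epsilon$ standing for $1, \gamma$.
They also give
\begin{align*}
\eta \cdot \delta_{111} &= \delta_1 \cdot \delta_1\epsilon, & \eta \cdot \delta_1\epsilon &= 3\alpha_2\delta_1\delta_{111}, \\
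\epsilon \cdot \delta_{111} &= \delta_{11} \cdot \delta_1\epsilon, & \epsilon \cdot \delta_1\epsilon &= 3\alpha_2\delta_{11}\delta_{111}.
\end{align*}
So $F_3$ is a quotient of $\chow^*(BS_3)[\delta_1, \delta_{11}, \delta_{111}]$. We check the other relations of
Lemma~\ref{lm:bg3}, using $\theta = -2\alpha_2$ and $\gamma^2 = 3\alpha_2$. The relation
$2\alpha_2\delta_1\delta_{111} = 0$ is listed, and $2\alpha_2\delta_{11}\delta_{111} = 0$ follows from
$2(\alpha_1^2 + \alpha_2)\delta_{11} = 0$. Lastly, $\delta_{111} - \delta_1\delta_{11}$ kills $\epsilon$, hence both
$\delta_1\epsilon$ and $\eta\epsilon = 3\alpha_2\delta_{111}$. So $F_3$ is a quotient of $\chow^*(T_3)$, as required.
\end{proof}

\section{Excision of the cuspidal curves} \label{sec:cusp}

A curve in $\mt_3$ has at most three cusps. Let $C_j$ be the stack of curves with an unordered set of $j$
cusps. It is finite and unramified over $\mt_3$. So the relations defining $\chow^*(\mm)$ are the pushforwards
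from $C_1$, $C_2$, and $C_3$. The pinching construction of \cite[\S 2]{dlpv}, applied at each cusp, gives
\[C_j \simeq \big(\mt_{3-j,j} \times (\mathbb{A}^1/\gm)^j\big)/S_j.\]
The origin of a factor $\mathbb{A}^1/\gm$ is the divisor where that cusp lies on a tail.

Likewise, let $N_j$ be the stack of curves with an unordered set of $j$ distinct singular points, such that
normalizing these points leaves a connected curve. It is smooth. It is finite over $\mt_3$, because singular
points cannot collide. Inside $N_j$, the discriminants at the marked points cut out $C_j$ transversely. Indeed,
the singular points in the family $y^2 = x^3 + ax + b$ are parameterized by $x$, and the discriminant is a unit
times $x$.

\subsection{One cusp}
Write $\kappa \colon C_1 \to \mt_3$, and let $J$ be the image of $\kappa_*$.

\begin{lm} \label{lm:one}
The ideal $J$ is generated by \eqref{R6}.
\end{lm}
\begin{proof}
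Both $C_1$ and $D_1$ have Chow ring $\chow^*(\mt_{2,1})[n]$. Here $n$ is the class of the origin for $C_1$, and
of the normal bundle for $D_1$. Both map to $P$ through $\mt_{2,1} \to P_1$. (For $C_1$ this is clear on a dense
open set, and it extends because $C_1$ is normal and $P$ is separated.)

Let $\delta'$ and $\delta''$ be the classes on $\mt_{2,1}$ of the curves with one and two tails. Stratifying by
tails shows that our ring is generated by $u, v, n, \delta', \delta''$. On it,
\begin{gather*}
\delta_1 = n + \delta', \qquad \delta_{11} = n\delta' + \delta'', \qquad \delta_{111} = n\delta'', \\
v = \alpha_1, \qquad u^2 = -\alpha_2, \qquad (u + \alpha_1)\delta' = 0.
\end{gather*}
The last identity holds because $u + v = 0$ on $P_2$. Hence $1, u, \delta', \delta''$ generate it as a module over
$\chow^*(\mt_3)$.

The Hodge class of the marked tail is $-u - n$. So this tail is cuspidal along a locus of class $24(u + n)^2$.
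For $i \geq 1$ and $\phi \in \chow^*(P_1)$, we claim that
\[\kappa_* n^i = 24\,g_{1*}\big(n^{i-1}(u + n)^2\big), \qquad
\kappa_*\phi = \iota_*\phi + 24\,g_{1*}\big((n + 2u)\phi\big).\]
The first formula is immediate. We check the second on each $T_r$. Cusps away from the tails contribute equally to
$\kappa_*\phi$ and $\iota_*\phi$. The tails contribute the transfer of $24(u + n)^2\phi$ to $\kappa_*\phi$. They
contribute the transfer of $24u^2\phi$ to $\iota_*\phi$, because the normal bundle of $\iota$ has Chern roots $-4u$
and $-6u$. The difference is the transfer of $24n(n + 2u)\phi$, as claimed.

Let $w_i$ be the power sums whose elementary symmetric functions are $\delta_1, \delta_{11}, \delta_{111}$. We have
$g_{1*}\delta' = 2\delta_{11}$ and $g_{1*}\delta'' = 3\delta_{111}$. The identities above then give
\[g_{1*}n^i = w_{i+1}, \qquad g_{1*}(un^i) = (\eta + \alpha_1\delta_1)\delta_1^i - \alpha_1w_{i+1}.\]
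Now substitute these formulas and \eqref{iota}, with $x = -u$, and use $\delta' = \delta_1 - n$ and
$\delta'' = \delta_{11} - \delta_1n + n^2$. The classes $\kappa_*1$, $-\kappa_*u$, $\kappa_*\delta'$, $\kappa_*\delta''$
become the four expressions in \eqref{R6}. For the last one we use
$2(\eta + \alpha_1\delta_1)\delta_{11} = \alpha_1\delta_{111} = 0$.
\end{proof}

\subsection{Two cusps}

\begin{lm} \label{lm:two}
The image of $\chow^*(C_2)$ lies in $J$.
\end{lm}
\begin{proof}
Transfers from the cover ordering the cusps form an ideal, whose image lies in $J$. Stratify $C_2$ by whether the
curve in $\mt_{1,2}$ has a tail, and let $\delta'$ be the class of that divisor. We see that $\chow^*(C_2)$ is
generated by $s, \gamma, e_1, e_2, \delta'$. Here $e_1$ is a transfer, $\delta_1 = e_1 + \delta'$, and
$\delta_{11} = e_2 + e_1\delta'$. So modulo transfers, the ring is generated by
$\alpha_1, \gamma, \delta_1, \delta_{11}$, all of which are defined on $N_2$.

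On $N_2$ we have $[C_2] = \nm(\omega_{p_1}^2)$. By Lemma~\ref{lm:square}, this is the transfer of a class supported
where $p_1$ is a cusp. The projection formula finishes the proof.
\end{proof}

\subsection{Three cusps}
Marking one of the cusps shows that $3\chow^*(C_3)$ maps into $J$. So in this subsection we localize at $3$. Then
$\chow^*(C_3) = \chow^*(BG_3)$ is generated by $\alpha_2, \delta_1, \delta_{11}, \delta_{111}$, and it suffices to show
that $[C_3] \in J$.

On $N_3$ the partial normalization has genus $0$. So evaluation identifies the usual Hodge bundle with
$\bigoplus \omega_{p_i}$, and Lemma~\ref{lm:square} gives
\[[C_3] = 8\lambda_3[N_3].\]
Let $J_0$ be the image of $\chow^*(N_1)$. On $N_1$ the Hodge bundle surjects onto $\omega_p$, and
$[C_1] = 2c_1(\omega_p)$. Therefore $\lambda_3J_0 \subset J$, and we are reduced to proving that $[N_3] \in J_0$.

\begin{lm} \label{lm:test}
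On $P$, the class $[N_3]$ lies in the ideal $(h\xi, \sigma_1, \sigma_2, \sigma_3)$.
\end{lm}
\begin{proof}
Modulo this ideal we have $h = 9\alpha_1$, so $h\xi = 126\alpha_1^2$, and $\sigma_3$ eliminates $\alpha_3$. So the
degree $3$ part of the quotient is generated by $\alpha_1^3$, which is killed by $9$, and by
$\alpha_1^3 - 2\alpha_1\alpha_2$, which is killed by $3$.

Consider the two quartics
\[X_0X_2^3 + X_1^4 + X_0^3X_1 \qquad \text{and} \qquad X_0(X_0^3 + X_1^3 + X_2^3).\]
On the first, $\mu_9$ acts with weights $(5, 2, 1)$ on $E$. On the second, $\mu_3$ acts with weights $(1, 0, 0)$. The
class $h$ restricts to zero on both. The values of $(\sigma_1, \sigma_2, \sigma_3)$ are $(72, 360, 1800)$ and
$(9, 12, 12)$. So our group maps to $\chow^3(B\mu_9) \oplus \chow^3(B\mu_3) = \zz/9 \oplus \zz/3$. The two generators go
to $(-1, 1)$ and $(-3, 1)$, so this map is injective.

The first quartic is smooth, and the three nodes of the second disconnect it. Neither lies in the image of $N_3$, so
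$[N_3]$ maps to zero.
\end{proof}

\begin{lm} \label{lm:three}
On $\mt_3$ we have $[N_3] \in J_0$. Hence the image of $\chow^*(C_3)$ lies in $J$.
\end{lm}
\begin{proof}
We compute modulo $J_0$. A cycle vanishes if its generic curve has a distinguished nonseparating node, or a
distinguished pair of them. In particular $h\xi \equiv 0$, since $\xi$ is the class of the singular conics.

On $P$, the class $\sigma_j$ is the pushforward of $c_1(\omega_p)^{j-1}$ from $N_1$. For $j = 2, 3$ this follows from
\eqref{iota}. For $j = 1$ it is the classical formula $h = 9\lambda_1 - \delta_0 - 3\delta_1$ \cite[\S 3.H]{hm}. The
pullback of $N_1|_P$ along $\pi$ consists of $N_1$ and $D_1$. By \eqref{weier}, the discriminant of a cusp vanishes to
order $12$ along $D_1$. Hence
\[\sigma_j \equiv 12\,g_{1*}\big((-u)^{j-1}\big).\]

The pullback of $N_3|_P$ along $\pi$ has four components. Their general curves have $r$ smooth tails and $3 - r$
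nonseparating nodes, for $0 \leq r \leq 3$. Those with $r = 1, 2$ vanish modulo $J_0$. So Lemma~\ref{lm:test} gives
\[[N_3] \equiv 12\,g_{1*}\phi + m\,\delta_{111}\]
for some quadratic form $\phi(u, v)$ and scalar $m$.

We claim that $12\,g_{1*}\phi$ is congruent to a multiple of $\delta_{111}$. At $v = -u$ we have
$(2u - v)(3u - v) = 12u^2$. So $12\phi$ lies in the ideal generated by $(2u - v)(3u - v)$ and $u + v$. The first
generator pushes forward to $h\xi\delta_1 \equiv 0$. For the second, the discriminant of the sextic gives
$10(u + v) = \delta_0 + 12\delta'$ on $\mt_{2,1}$. It follows that $12\,g_{1*}\phi$ is congruent to a multiple of
$g_{2*}(12s)$. The discriminant of \eqref{p2} gives $12s = \delta_0 + 12\delta'$ on $\mt_{1,2}$, which proves the claim.

Thus $[N_3] \equiv m'\delta_{111}$ for some $m'$. Now $3[N_3] \in J_0$, and $\lambda_3J_0$ vanishes on $\mm$. But
$\lambda_3\delta_{111}$ has degree $1/(6 \cdot 24^3) \neq 0$ on $\mm$. So $m' = 0$.
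\end{proof}

\subsection{Conclusion of proof}
Theorems~\ref{thm:P} and~\ref{thm:mt}, with Lemmas~\ref{lm:one}, \ref{lm:two}, and~\ref{lm:three}, give
$\chow^*(\mm) = R$ in characteristic $0$ or greater than $7$.

On $T_r$, the usual Hodge bundle is the sum of the Hodge bundle of $P_r$ and the lines of classes $-\psi_i - n_i$.
Comparing with Lemma~\ref{lm:table} gives the formulas for the $\lambda_i$. The formula for $\delta_0$ follows from
$h = 9\lambda_1 - \delta_0 - 3\delta_1$.

For Corollary~\ref{cor:main}, note that $R^2$ is generated by $\alpha_1^2$, $\alpha_2$, $\alpha_1h_0$, $h_1$,
$\alpha_1\delta_1$, $\delta_1^2$, $\eta$, and $\delta_{11}$. The only relation among these is the first one in
\eqref{R6}. Modulo $2$ and decomposable elements, the defining relations of $A$ and $R$ say only that $h_j = 0$ for
$j \geq 5$. So the other $13$ generators are all needed. Neither statement is affected by removing $5$- or
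$7$-torsion.

\section{Characteristics $5$ and $7$} \label{sec:57}

Let the characteristic be $p \in \{5, 7\}$. The preceding arguments still show that our classes generate and our
relations hold. The points used in Lemmas~\ref{lm:pair} and~\ref{lm:P1} may now require a purely inseparable extension
of the base. So $R \to \chow^*(\mm)$ is surjective, and its kernel is $p$-power torsion. It remains to show that
$\chow^*(\mm)$ has no $p$-torsion.

By \cite{faber}, the ring $R$ has rank $1 + 3 + 7 + 10 + 7 + 3 + 1 = 32$. We take coefficients in $\ff_p$ from now on.
It suffices to show that $\dim\chow^*(\mm) \leq 32$.

We have $\eta = \ell\delta_1$. By \eqref{R6}, the classes $\delta_{11}$ and $\delta_{111}$ are polynomials in $\delta_1$
over $\chow^*(P)$. Also by \eqref{R6}, the $\chow^*(P)$-module spanned by $1, \delta_1, \delta_{11}, \delta_{111}$ is
stable under $\delta_1$. So it is the whole ring, and
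\[\dim\chow^*(\mm) \leq \dim\chow^*(P) + \dim\chow^*(P_1) + 3 + 1.\]
We will bound the first two terms by $19$ and $9$.

\subsection{An additional relation}
In characteristic $p$, the singularity $y^2 = x^p - 1$ has versal deformation
\[y^2 = x^p + a_{p-1}x^{p-1} + \cdots + a_1x + a_0 - 1.\]
It persists along $a_1 = \cdots = a_{p-1} = 0$. On $Q$, on $H$, or on the stack of sextics, let $\tau$ be the class of the
reduced closure of the locus of curves with this singularity. It has degree $p - 1$, and vanishes on the locus of curves
with only nodes and cusps.

Suppose a reduced curve has exactly one such point, and has an action of $\mu_p$ which scales the coordinate $x$. Then
$a_1, \ldots, a_{p-1}$ have nonzero weights. So $\tau$ restricts to a nonzero class on $B\mu_p$. We use the following
curves; the weights are those of the Hodge bundle, up to a common unit.
\[\begin{array}{c|c|l|c}
p & \text{stack} & \text{curve} & \text{weights} \\ \hline
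5 & \text{sextics} & y^2 = x^5 - 1 & (1, 2) \\
5 & H & y^2 = x(x^5 - 1) & (0, 1, 2) \\
5 & Q & X_0X_1^3 + X_0^2X_1X_2 + X_2^4 & (0, 1, 2) \\
7 & H & y^2 = x^7 - 1 & (1, 2, 3) \\
7 & Q & X_0^3X_1 + X_1^3X_2 + X_2^3X_0 & (1, 4, 2)
\end{array}\]
For the curves in $H$, the class $\ell$ is the middle weight. On the coordinate torus, both quartics are isomorphic to
$x^p = w(1 + w)^2$, with $x = X_2/X_0$. The required singularity lies at $w = -1/3$.

\subsection{The two bounds}

\begin{lm} \label{lm:9}
We have $\dim\chow^*(P_1) \leq 9$.
\end{lm}
\begin{proof}
For $p = 7$, the two cubics of Lemma~\ref{lm:P1} are coprime. For $p = 5$, they generate $(u^2 + v^2) \cdot (u, v)$. In
that case $\tau$ is a symmetric quartic in $u, v$ which is nonzero at $(1, 2)$. So it is coprime to $u^2 + v^2$, and the
dimension is at most $8 + 1$.
\end{proof}

\begin{lm} \label{lm:19}
We have $\dim\chow^*(P) \leq 19$.
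\end{lm}
\begin{proof}
Let $U = \chow^*(P)/\iota_*\chow^*(P_1)$. In $U$ we have $\sigma_2 = \sigma_3 = \alpha_3\sigma_1 = 0$, and $h$ is killed by
$\xi\ell$ and $\zeta$. So $U/hU$ and $hU$ are quotients of
\[\ff_p[\alpha_1, \alpha_3]/(28\alpha_3 - 5\alpha_1^3,\ \alpha_1\alpha_3) \qquad \text{and} \qquad
\ff_p[\alpha_1, \ell]/(\xi\ell,\ 6\alpha_1^3 - 92\ell^3),\]
respectively. Each of these rings has dimension $1$ in degree $p - 1$. The relations used to obtain them vanish on the
corresponding curves in the table. So in each ring $\tau$ spans degree $p - 1$. Dividing by $\tau$ leaves dimensions $4$
and $p + 1$. For $p = 5$, Lemma~\ref{lm:9} now gives the bound $9 + 4 + 6 = 19$.

For $p = 7$, multiply the relation $\sigma_3 + \ell\sigma_2 = 0$ in $\chow^*(P)$ by $h\ell$. Using \eqref{R1}, we get
$h\ell^2(380\ell^2 - 100\alpha_2) = 0$. Thus $h\ell^2\alpha_2 = h\ell^4$, and $h\ell^2\sigma_2 = 84h\ell^4 = 0$. So
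$\iota_*$ kills the ideal generated by $(2u - v)u^2$. With the first relation of Lemma~\ref{lm:P1}, it kills
$u(2u - v) \cdot (u, v)$. The quadric $u(2u - v)$ is coprime to the second relation of that lemma. So the image of
$\iota_*$ has dimension at most $6 + 1$, and the total is at most $7 + 4 + 8 = 19$.
\end{proof}

Lemmas~\ref{lm:9} and~\ref{lm:19} give $\dim\chow^*(\mm) \leq 32$. This completes the proof of Theorem~\ref{thm:main}.

\begin{thebibliography}{CFHR99}

\bibitem[ADI+23]{blowdown}
Veronica Arena, Andrea Di Lorenzo, Giovanni Inchiostro, Siddharth Mathur, Stephen Obinna, and Michele Pernice.
\newblock A criterion for smooth weighted blow-downs.
\newblock arXiv:2310.15076.

\bibitem[Art70]{artin}
Michael Artin.
\newblock Algebraization of formal moduli. II. Existence of modifications.
\newblock {\em Ann. of Math. (2)}, 91:88--135, 1970.

\bibitem[Bis26]{bishop}
Emma Bishop.
\newblock The integral Chow rings of $\mathcal{A}_3$ and $\mathcal{M}_3$.
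\newblock arXiv:2611.06014.

\bibitem[CFHR99]{cfhr}
Fabrizio Catanese, Marco Franciosi, Klaus Hulek, and Miles Reid.
\newblock Embeddings of curves and surfaces.
\newblock {\em Nagoya Math. J.}, 154:185--220, 1999.

\bibitem[CGR+22]{cgrvw}
Renzo Cavalieri, Joel Gallegos, Dustin Ross, Brandon Van Over, and Jonathan Wise.
\newblock Pseudostable Hodge integrals.
\newblock arXiv:2201.04585.

\bibitem[CTV18]{ctv}
Giulio Codogni, Luca Tasin, and Filippo Viviani.
\newblock On the first steps of the minimal model program for the moduli space of stable pointed curves.
\newblock arXiv:1808.00231.

\bibitem[DL21]{dl}
Andrea Di Lorenzo.
\newblock The Chow ring of the stack of hyperelliptic curves of odd genus.
\newblock {\em Int. Math. Res. Not. IMRN}, (4):2642--2681, 2021.

\bibitem[DLFV20]{dlfv}
Andrea Di Lorenzo, Damiano Fulghesu, and Angelo Vistoli.
\newblock The integral Chow ring of the stack of smooth non-hyperelliptic curves of genus three.
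\newblock arXiv:2004.00052.

\bibitem[DLPV21]{dlpv}
Andrea Di Lorenzo, Michele Pernice, and Angelo Vistoli.
\newblock Stable cuspidal curves and the integral Chow ring of $\overline{\mathcal{M}}_{2,1}$.
\newblock arXiv:2108.03680.

\bibitem[DLV21]{dlv}
Andrea Di Lorenzo and Angelo Vistoli.
\newblock Polarized twisted conics and moduli of stable curves of genus two.
\newblock arXiv:2103.13204.

\bibitem[EF08]{ef}
Dan Edidin and Damiano Fulghesu.
\newblock The integral Chow ring of the stack of at most 1-nodal rational curves.
\newblock {\em Comm. Algebra}, 36(2), 2008.

\bibitem[EG98]{eg}
Dan Edidin and William Graham.
\newblock Equivariant intersection theory.
\newblock {\em Invent. Math.}, 131(3):595--634, 1998.

\bibitem[Fab90]{faber}
Carel Faber.
\newblock Chow rings of moduli spaces of curves. I. The Chow ring of $\overline{M}_3$.
\newblock {\em Ann. of Math. (2)}, 132(2):331--419, 1990.

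\bibitem[HH09]{hh}
Brendan Hassett and Donghoon Hyeon.
\newblock Log canonical models for the moduli space of curves: the first divisorial contraction.
\newblock {\em Trans. Amer. Math. Soc.}, 361:4471--4489, 2009.

\bibitem[HM98]{hm}
Joe Harris and Ian Morrison.
\newblock {\em Moduli of curves}, volume 187 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1998.

\bibitem[Lar19]{larson}
Eric Larson.
\newblock The integral Chow ring of $\bar{M}_2$.
\newblock arXiv:1904.08081.

\bibitem[Per23]{pernice}
Michele Pernice.
\newblock The (almost) integral Chow ring of $\overline{\mathcal{M}}_3$.
\newblock arXiv:2303.13614.

\bibitem[Sch91]{schubert}
David Schubert.
\newblock A new compactification of the moduli space of curves.
\newblock {\em Compositio Math.}, 78:297--313, 1991.

\end{thebibliography}

\end{document}
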